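\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{Ancient pancakes by counting intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Langford and Rengaswami on the existence and uniqueness of $O(n)$-invariant ancient ``pancake'' solutions to fully nonlinear curvature flows. Uniqueness is obtained by shifting one solution across the slab and counting its intersections with another, so that neither fine asymptotics nor Alexandrov reflection is needed. We also find the exact order of smoothness with which the edge of the pancake approaches the Grim hyperplane.
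\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hypersurface evolves by an extrinsic curvature flow when its normal speed is a given function $\phi$ of its principal curvatures. The \emph{ancient} solutions, which extend infinitely far into the past, model singularities of such flows, and one expects there to be few of them. Those which are compact, convex and trapped between two parallel hyperplanes are called \emph{ancient pancakes}. Langford and Rengaswami \cite{LR} classified the rotationally symmetric ones for a wide class of speeds, and the aim of this note is to give a simpler proof of their theorem.

The class of speeds is recalled in \S\ref{sec:speeds}. We write $f(s)\coloneqq\phi(1,s,\dots,s)$, choose the unit of time so that $f(0)=1$, and set $\phi_1\coloneqq f(1)$.

\begin{theorem}\label{thm:main}
For every non-degenerate admissible speed $\phi$, the $\phi$-flow has an $O(1)\times O(n)$-invariant convex ancient solution $\{\partial\Omega_t\}_{t\in(-\infty,0)}$ in $\R^{n+1}$ with the following properties.
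\begin{enumerate}[(a)]
\item As $\mu\to\infty$, the flows $\{\mu\,\partial\Omega_{\mu^{-2}t}\}_{t<0}$ converge locally uniformly in the smooth topology to the shrinking sphere $\{\partial B_{\sqrt{-2\phi_1t}}\}_{t<0}$.
\item $\bigcup_{t<0}\Omega_t=(-\frac\pi2,\frac\pi2)\times\R^n$.
\item Let $w\in\{0\}\times S^{n-1}$ and let $P(w,\tau)$ be the point of $\partial\Omega_\tau$ with outer normal $w$. As $\tau\to-\infty$, the flows $\{\partial\Omega_{t+\tau}-P(w,\tau)\}_{t<-\tau}$ converge to the Grim hyperplane
\[
\Gamma^n_t\coloneqq\{p=(x,\hat x)\in(-\tfrac\pi2,\tfrac\pi2)\times\R^n:-p\cdot w=\log\sec x+t\}\,.
\]
The convergence is locally uniform in $C^4$. It is locally uniform in the smooth topology if, for every $j\ge1$,
\begin{equation}\label{eq:symbol}
s^jf^{(j)}(s)\to0\quad\text{as}\quad s\to0\,.
\end{equation}
\end{enumerate}
Every $O(n)$-invariant convex ancient solution satisfying (b) coincides with this one, up to a translation in time.
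\end{theorem}

The statement differs from that of \cite{LR} in one respect: there, the convergence in (c) is asserted to be smooth without the condition \eqref{eq:symbol}. But non-degeneracy provides only two derivatives of $f$ at $s=0$, and in that generality the assertion is false. In \S\ref{sec:sharp} we exhibit a non-degenerate admissible speed for which the timeslices do not converge in $C^5$, so the order $4$ is optimal. Condition \eqref{eq:symbol} holds whenever $f$ is smooth up to $s=0$, and it holds for all the power means $(\sum_i\kappa_i^r)^{1/r}$, $r>0$.

When $n=1$, the solution is the Angenent oval, whose uniqueness is due to Daskalopoulos, Hamilton and \v Se\v sum \cite{DHS} (see also \cite{BLTcsf}). For the mean curvature flow, ancient pancakes were first constructed by Wang \cite{Wang}, and Theorem \ref{thm:main} was proved by Bourni, Langford and Tinaglia \cite{BLT}, whose strategy is followed in \cite{LR}. In those two papers, Alexandrov reflection is used first to prove $O(1)$-symmetry and then to compare two solutions. The comparison requires their radii to be ordered near $t=-\infty$. For this reason, the radius has to be expanded in the form $-t+c\log(-t)+C+o(1)$, and $C$ has to be shown to be finite for the constructed solution.

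Our observation is that the radii need not be compared at all. Two Grim Reapers of equal width, one shifted sideways, cross only once, however far one is ahead of the other. So if one pancake is shifted slightly across the slab, then its profile crosses that of any other pancake once at very negative times, and hence at most once, and in the same direction, ever after. Shifting in both directions, we find that the two pancakes are nested, and the strong maximum principle finishes the proof. The only asymptotic information this uses is the width of the limiting Grim Reaper, which we obtain from two short integral inequalities. The same count of intersections, applied to spheres, gives the inequality between the principal curvatures on which the construction rests.

The count is Sturm's principle, in the elementary form used by Nickel \cite{Nickel} and Matano \cite{Matano}. The way we conclude is analogous to the argument that two solutions of a reaction-diffusion equation coincide if each is ``steeper'' than the other (see \cite{DGM}). A slightly displaced copy of the solution already appears in the reflection arguments of \cite{BLT,BLTcsf}. Lemma \ref{lem:displacement} adapts estimates of \cite{BLT,LR}, and the identification of the limiting speed with the limit of the rescaled support function in Proposition \ref{prop:asymptotics} is taken from \cite{BLTpoly}.

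Apart from standard parabolic theory \cite{Lieberman}, we rely on two published results, Theorems \ref{thm:round} and \ref{thm:Harnack} below. Both concern the initial value problem. No result of \cite{LR} or \cite{BLT} is used.

\section{Preliminaries}

\subsection{Admissible flow speeds}\label{sec:speeds}

Let $\Gamma_+\subset\R^n$ be the positive cone. A family of hypersurfaces solves the \emph{$\phi$-flow} if it moves inwards with normal speed $\phi(\kappa_1,\dots,\kappa_n)$. The following class of speeds is that of \cite{LR}.

\begin{definition}
A function $\phi\in C^\infty(\Gamma_+)$ is an \emph{admissible speed} if it is symmetric and $1$-homogeneous, its first partial derivatives are positive, and $\phi(r_1^{-1},\dots,r_n^{-1})^{-1}$ is a concave function of $r\in\Gamma_+$. It is \emph{non-degenerate} if $f\in C^2([0,\infty))$ and $f(0)>0$.
\end{definition}

Since $\phi$ is defined only on $\Gamma_+$, the principal curvatures of a solution are positive by definition. We abbreviate $\phi(\kappa,\lambda,\dots,\lambda)=\kappa f(\lambda/\kappa)$ to $\phi(\kappa,\lambda)$. For every $\varepsilon>0$,
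\begin{equation}\label{eq:speed}
\kappa\le\phi(\kappa,\lambda)\le\phi(\kappa+\lambda/\varepsilon,\,\varepsilon\kappa+\lambda)=f(\varepsilon)(\kappa+\lambda/\varepsilon)\,.
\end{equation}
The differentiability of $f$ at $0$ will be needed only for the order of convergence in (c). Everything else uses only $f(0)=1$.

A closed convex solution is described by its support function $\sigma(\cdot,t):S^n\to\R$, which satisfies
\begin{equation}\label{eq:flow}
\sigma_t=-\phi=\Phi(\overline\nabla{}^2\sigma+\sigma\overline g)\,,\qquad\Phi(A)\coloneqq-\phi(A^{-1})\,.
\end{equation}
On the positive definite matrices, $\Phi$ is smooth and concave and has positive definite derivative \cite[\S2]{AMZ}. In particular, the difference $\psi$ of the support functions of two solutions satisfies a linear equation
\begin{equation}\label{eq:linear}
\psi_t=a^{ij}(\overline\nabla_i\overline\nabla_j\psi+\psi\overline g_{ij})
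\end{equation}
on $S^n$, with smooth, positive definite coefficients $a^{ij}$.

\subsection{$O(n)$-invariance}

The group $O(n)$ acts on the second factor of $\R\times\R^n$. Let $x$ be the coordinate along the axis $\R e_1$ and let $y\ge0$ be the distance from the axis. We parametrize the \emph{profile curve} of a closed convex $O(n)$-invariant hypersurface, in the $(x,y)$ half-plane, by the angle $\theta\in[-\frac\pi2,\frac\pi2]$ for which its outer normal is $(\sin\theta,\cos\theta)$. The principal curvatures are the curvature $\kappa$ of the profile and, with multiplicity $n-1$, the rotational curvature $\lambda=\cos\theta/y$. They agree at the poles $\theta=\pm\frac\pi2$. Since $\sigma=x\sin\theta+y\cos\theta$, we have
\begin{equation}\label{eq:theta}
x_\theta=\frac{\cos\theta}{\kappa}\,,\qquad\left(\frac{\sigma}{\cos\theta}\right)_\theta=\frac{x}{\cos^2\theta}\,.
\end{equation}
We also regard $\sigma$ as a function of $z\coloneqq\sin\theta\in[-1,1]$. Then
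\begin{equation}\label{eq:z}
\frac1\lambda=\sigma-z\sigma_z\,,\qquad\frac1\kappa=\frac1\lambda+(1-z^2)\sigma_{zz}\,.
\end{equation}
Translation by $ae_1$ adds $az$ to $\sigma$, and the sphere of radius $r$ about $ae_1$ has support function $r+az$.

\subsection{$O(n)$-invariance and curvature flows}

Here are the two results that we quote. The first is the analogue of Huisken's theorem for hypersurfaces of revolution. (For $n=1$ it is due to Gage and Hamilton \cite{GH}.)

\begin{theorem}[{McCoy, Mofarreh and Wheeler \cite[Theorem 6.1]{MMW}}]\label{thm:round}
Let $\phi$ be admissible. From any smooth closed $O(n)$-invariant hypersurface with positive principal curvatures there issues a unique solution $\{\partial\Omega_t\}_{t\in[t_0,T)}$ to the $\phi$-flow with a finite maximal time $T$. It contracts to a point $p$, and $(\partial\Omega_t-p)/\sqrt{2\phi_1(T-t)}$ converges smoothly to the unit sphere as $t\to T$.
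\end{theorem}

\begin{theorem}[{Andrews \cite[\S5]{Andrews}}]\label{thm:Harnack}
Let $\phi$ be admissible. On a closed convex solution defined for $t\in[t_0,T)$, the function $\sqrt{t-t_0}\,\phi(\nu,t)$ is nondecreasing in $t$ for each fixed normal $\nu\in S^n$. Hence $\phi(\nu,t)$ is nondecreasing in $t$ if the solution is ancient.
\end{theorem}

We say that a continuous function on $[-1,1]$ \emph{shows the pattern} $(+,-)$ if it is positive at some point and negative at some point further to the right. Other alternating patterns, such as $(+,-,+)$, are defined likewise.

\begin{lemma}\label{lem:Sturm}
Let $\psi$ be the difference of the support functions of two closed convex $O(n)$-invariant solutions defined for $t\in[t_0,t_1]$. Any alternating pattern shown by $\psi(\cdot,t_1)$ is also shown by $\psi(\cdot,t_0)$.
\end{lemma}
\begin{proof}
Let the pattern be shown at $z_1<\dots<z_m$, and let $U_i$ be the component of $\{\psi\ne0\}$ in the rectangle $[-1,1]\times[t_0,t_1]$ which contains $(z_i,t_1)$. Fix $C>\sup a^{ij}\overline g_{ij}$. The maximum of $e^{-Ct}|\psi|$ over $\overline{U_i}$ is positive, so it is attained in $U_i$. It cannot be attained at a time $t>t_0$, because this would be a local maximum on $S^n\times(t_0,t_1]$, at which \eqref{eq:linear} gives $C|\psi|\le|\psi|_t\le a^{ij}\overline g_{ij}|\psi|$. So a path in $U_i$ joins $(z_i,t_1)$ to some point $(z_i',t_0)$. Consecutive paths are disjoint, as $\psi$ has opposite signs on them. Since they cross the rectangle from top to bottom, it follows that $z_i'<z_{i+1}'$.
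\end{proof}

\begin{corollary}\label{cor:concave}
Concavity of $\sigma$ in $z$ is preserved by the flow.
\end{corollary}
\begin{proof}
Suppose that $\sigma_{zz}(z_1,t_1)>0$. Raising the tangent line at $z_1$ slightly, we obtain an affine function $r+az$ such that $\sigma(\cdot,t_1)-r-az$ shows the pattern $(+,-,+)$, and $r>0$ by \eqref{eq:z}. Apply Lemma \ref{lem:Sturm} to our solution and the shrinking sphere with support function $\sqrt{r^2+2\phi_1(t_1-t)}+az$. At every earlier time, $\sigma$ minus an affine function shows the pattern $(+,-,+)$, so $\sigma$ is not concave.
\end{proof}

\section{Existence}\label{sec:existence}

\subsection{The approximating solutions}

For $R\ge\frac\pi2$, evolve the ellipsoid $(2x/\pi)^2+(y/R)^2=1$ by Theorem \ref{thm:round}, and translate time so that the solution is defined on $[-T_R,0)$. It keeps its $O(1)\times O(n)$ symmetry and therefore contracts to the origin. Suppressing the dependence on $R$, we denote by $h(t)$ and $\ell(t)$ the largest values of $x$ and $y$ on $\partial\Omega_t$, and by $\rho(t)$ the radius of curvature at the poles. Note that $-h'=\phi_1/\rho$.

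The initial support function $\sqrt{R^2-(R^2-\pi^2/4)z^2}$ is concave, so $\sigma(\cdot,t)$ is concave and even for all $t$. It follows that
\begin{equation}\label{eq:shape}
\sigma\le\ell\,,\qquad\rho^{-1}\le\lambda\le\kappa\,,\qquad\ell^2\le2\rho h\,.
\end{equation}
Indeed, $\sigma$ is largest at $z=0$. By \eqref{eq:z}, $\lambda\le\kappa$, and $1/\lambda$ is largest at the poles because $(1/\lambda)_z=-z\sigma_{zz}$. Finally, $\sigma$ lies below its tangent line $\rho+(h-\rho)z$ at $z=1$. This means that $\Omega_t$ lies in the ball of radius $\rho$ about $(h-\rho)e_1$, whence $\ell^2+(\rho-h)^2\le\rho^2$.

\subsection{Displacement and curvature estimates}

\begin{lemma}\label{lem:displacement}
We have $T_R\ge R/(2\phi_1)$ and, for $t\in[-T_R,0)$,
\[
\ell\ge-t\,,\qquad h\ell\le-\pi\phi_1t\,,\qquad\tfrac\pi2e^{2\phi_1/t}\le h\le\tfrac\pi2\,.
\]
\end{lemma}
\begin{proof}
Clearly $h\le h(-T_R)=\frac\pi2$. The area $A$ between the profile and the axis satisfies $h\ell\le A\le2h\ell\le\pi\ell$, by convexity. It tends to zero as $t\to0$, and
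\[
-A'=\int_{-\pi/2}^{\pi/2}f(\lambda/\kappa)\,d\theta\in[\pi,\pi\phi_1]
\]
since $\lambda\le\kappa$. This proves the first two inequalities, and the second one at $t=-T_R$ is the bound for $T_R$. By \eqref{eq:shape}, $-h'/h=\phi_1/(\rho h)\le2\phi_1/\ell^2\le2\phi_1/t^2$. Integrating from $-T_R$ to $t$ gives the lower bound for $h$.
\end{proof}

In particular, $\ell(t)$ is bounded above independently of $R$.

\begin{lemma}\label{lem:curvature}
Given $t_1<t_2<0$, there is a constant $C$ such that $C^{-1}\le\lambda\le\kappa\le C$ on $[t_1,t_2]$ for all sufficiently large $R$.
\end{lemma}
\begin{proof}
As in \cite{AMZ}, we turn displacement bounds into speed bounds. By Theorem \ref{thm:Harnack},
\begin{equation}\label{eq:almost monotone}
\phi(\cdot,t')\le\sqrt2\,\phi(\cdot,t'')\quad\text{whenever}\quad-T_R/2\le t'\le t''<0\,.
\end{equation}
So $-t\,\phi(\cdot,t)\le\sqrt2\int_t^0\phi=\sqrt2\,\sigma(\cdot,t)\le\sqrt2\,\ell(t)$, which bounds $\kappa\le\phi$ from above.

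For the lower bound, choose $L$ so that $\ell(t_1-1)<L$ for all large $R$, and fix a smooth closed convex curve in the strip $[-\frac\pi2,\frac\pi2]\times\R$ which encloses $(-\frac\pi2,\frac\pi2)\times(-L,L)$. Evolve it by curve shortening flow for a short time $\delta\le1$. By the strong maximum principle, it then lies in $\{|x|\le\frac\pi2-2c\}$ for some $c>0$. The section of $\partial\Omega_t$ by a plane through the axis lies inside the initial curve when $t=t_1-\delta$, and it moves inwards with speed $\phi\ge\kappa$. Hence $h(t_1)\le\frac\pi2-2c$ by the comparison principle. On the other hand, Lemma \ref{lem:displacement} gives a time $t_0<t_1$, independent of $R$, with $h(t_0)\ge\frac\pi2-c$. For large $R$ and $t\ge t_1$, \eqref{eq:almost monotone} at the pole now yields
\[
c\le h(t_0)-h(t_1)\le\sqrt2\,(t_1-t_0)\,\phi_1/\rho(t)\,.
\]
This bounds $\lambda\ge1/\rho$ from below.
\end{proof}

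\subsection{The existence argument}

\begin{proposition}\label{prop:existence}
There is an $O(1)\times O(n)$-invariant convex ancient solution satisfying (a) and (b).
\end{proposition}
\begin{proof}
On each compact interval of negative times, the two lemmas bound $\sigma$ and confine $\overline\nabla{}^2\sigma+\sigma\overline g$ to a compact set of positive definite matrices, uniformly for large $R$. So the concave equation \eqref{eq:flow} is uniformly parabolic, and the Evans--Krylov and Schauder estimates bound all derivatives of $\sigma$. Along a sequence $R\to\infty$, we obtain a smooth limit solution on $(-\infty,0)$. It has the same symmetries, has positive principal curvatures, and satisfies the displacement estimates of Lemma \ref{lem:displacement}.

Since $h\ell\to0$ as $t\to0$, its maximal time is $0$. By Theorem \ref{thm:round} it contracts to a round point, which by symmetry is the origin. This is (a). As $t\to-\infty$, we have $h\nearrow\frac\pi2$ and $\ell\to\infty$, and (b) follows by convexity.
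\end{proof}

\section{Unique asymptotics}

Let $\{\partial\Omega_t\}$ now be any $O(n)$-invariant convex ancient solution satisfying (b). Its timeslices are compact. Otherwise some $\Omega_t$ would contain a ray orthogonal to $e_1$, hence by symmetry a line, and a principal curvature would vanish. The sets $\Omega_t$ increase to the slab as $t\to-\infty$. So, writing the profile as a graph $y=v(x,t)$, we have $v\to\infty$ locally uniformly on $(-\frac\pi2,\frac\pi2)$. We again set $\ell(t)\coloneqq\max v(\cdot,t)=\sigma(0,t)$.

\subsection{The width of the edge}

\begin{proposition}\label{prop:asymptotics}
As $t\to-\infty$, we have $\ell(t)/(-t)\to1$ and
\[
\phi(\theta,t)\to\cos\theta\,,\qquad x(\theta,t)\to\theta
\]
uniformly on $[-\frac\pi2,\frac\pi2]$. Moreover, $\kappa(\theta,t)\to\cos\theta$ locally uniformly on $(-\frac\pi2,\frac\pi2)$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:Harnack}, $\phi(\theta,t)=-\sigma_t(\theta,t)$ decreases to a limit as $t\to-\infty$, and this is necessarily also the limit of $\sigma(\theta,t)/(-t)$. The solution lies in the slab, so $|\sigma(\theta,t)-\ell(t)\cos\theta|\le\frac\pi2$. Therefore
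\[
\phi(\theta,t)\searrow\beta\cos\theta\,,\quad\text{where}\quad\beta\coloneqq\lim_{t\to-\infty}\frac{\ell(t)}{-t}\ge0\,,
\]
and the convergence is uniform by Dini's theorem.

We claim that $\beta=1$. By \eqref{eq:theta}, \eqref{eq:speed} and monotone convergence,
\[
\pi\ge\int_{-\pi/2}^{\pi/2}x_\theta\,d\theta\ge\int_{-\pi/2}^{\pi/2}\frac{\cos\theta}{\phi}\,d\theta\to\frac\pi\beta\,,
\]
so $\beta\ge1$. Next fix $b<\frac\pi2$ and $\varepsilon>0$, and integrate $\beta\cos\theta\le\phi\le f(\varepsilon)(\kappa+\lambda/\varepsilon)$ with respect to arclength over the part of the profile where $|x|\le b$. Since $\cos\theta\,ds=dx$, $\kappa\,ds=d\theta$ and $\lambda\,ds=dx/v$, we obtain
\[
2b\beta\le f(\varepsilon)\left(\pi+\frac1\varepsilon\int_{-b}^b\frac{dx}{v(x,t)}\right).
\]
Letting $t\to-\infty$, and then $\varepsilon\to0$ and $b\to\frac\pi2$, gives $\beta\le1$.

Now integrate $x_\theta\ge\cos\theta/\phi$ from either pole, and use $|x|<\frac\pi2$ and $\cos\theta\le\phi$. This gives
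\[
\max_\theta|x(\theta,t)-\theta|\le\int_{-\pi/2}^{\pi/2}\left(1-\frac{\cos\theta}{\phi}\right)d\theta\to0\,.
\]
It follows that $y(\theta,t)\to\infty$, and hence $\lambda(\theta,t)\to0$, locally uniformly on $(-\frac\pi2,\frac\pi2)$. The claim about $\kappa$ then follows from \eqref{eq:speed}.
\end{proof}

\subsection{Convergence to the Grim hyperplane}

\begin{proposition}\label{prop:Grim}
The solution of Proposition \ref{prop:existence} satisfies (c).
\end{proposition}
\begin{proof}
By symmetry, $P(w,\tau)=\ell(\tau)w$. Set $u(x,t)\coloneqq v(x,t+\tau)-\ell(\tau)$, so that $u(0,0)=0$. We have
\[
v_x=-\tan\theta\,,\qquad v_{xx}=-\kappa\sec^3\theta\,,\qquad v_t=-\phi\sec\theta\,.
\]
So Proposition \ref{prop:asymptotics} says that $u\to\log\cos x-t$ as $\tau\to-\infty$, together with the derivatives $u_x$, $u_{xx}$ and $u_t$, locally uniformly on $(-\frac\pi2,\frac\pi2)\times\R$.

To improve the convergence, suppose that \eqref{eq:symbol} holds for $1\le j\le k$, where $k\ge2$. For $k=2$ this is true by non-degeneracy. The flow equation reads $u_t=F_\tau(u,u_x,u_{xx})$, where
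\begin{equation}\label{eq:graph}
F_\tau(u,p,q)\coloneqq\frac{q}{1+p^2}\,f\left(-\frac{1+p^2}{(\ell(\tau)+u)\,q}\right).
\end{equation}
The argument of $f$ tends to zero, and each of its derivatives is locally bounded by a multiple of the argument itself. Hence $F_\tau\to q/(1+p^2)$ in $C^k_{\mathrm{loc}}(\{q<0\})$. By the implicit function theorem, $u_{xx}=G_\tau(U)$, where $U\coloneqq(u,u_x,u_t)$ and the functions $G_\tau$ converge in $C^k_{\mathrm{loc}}$.

Both $u_x$ and $u_t$ solve the linearized equation. It is locally uniformly parabolic, and its coefficients are functions of $U$ which are locally bounded in $C^{k-1}$. The Krylov--Safonov estimate therefore bounds $U$ locally in some parabolic H\"older space $C^{0,\alpha}$, uniformly as $\tau\to-\infty$. For $m\le k-2$, Schauder's estimates turn a bound in $C^{m,\alpha}$ into a bound in $C^{m+2,\alpha}$, so $U$ is locally bounded in $C^{k,\alpha}$. Thus $U$ and $u_{xx}=G_\tau(U)$ converge in $C^k_{\mathrm{loc}}$, and $u$ converges in $C^{k+2}_{\mathrm{loc}}$. (Time derivatives count twice, as usual.)

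Finally, write points of $\R^{n+1}$ as $xe_1+\xi w+\zeta$ with $\zeta\perp e_1,w$. The part of $\partial\Omega_{t+\tau}-P(w,\tau)$ with $\xi>-\ell(\tau)$ is the graph
\[
\xi=\sqrt{(\ell(\tau)+u(x,t))^2-|\zeta|^2}-\ell(\tau)\,,
\]
and this converges to $\log\cos x-t$ in the same sense as $u$ does. Points with $|x|\ge b$ satisfy $\xi\le u(b,t)$, so they eventually avoid any given compact set if $b$ is close enough to $\frac\pi2$.
\end{proof}

\section{Uniqueness}

Let $\sigma$ and $\tilde\sigma$ be the support functions of two $O(n)$-invariant convex ancient solutions satisfying (b). Their radii $\ell$ and $\tilde\ell$ are continuous and tend to infinity as $t\to-\infty$. So, after translating one solution in time, we may assume that $\ell(t_0)=\tilde\ell(t_0)$ for some $t_0$. We show that $\psi\coloneqq\sigma-\tilde\sigma$ vanishes.

Shift the first solution by $ae_1$, where $a>0$. This replaces $\psi$ by $\psi+a\sin\theta$. By \eqref{eq:theta} and Proposition \ref{prop:asymptotics},
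\[
\left(\frac{\psi+a\sin\theta}{\cos\theta}\right)_\theta=\frac{x(\theta,t)-\tilde x(\theta,t)+a}{\cos^2\theta}>0
\]
on $(-\frac\pi2,\frac\pi2)$ for all sufficiently negative $t$. At these times, $\psi+a\sin\theta$ does not show the pattern $(+,-)$. By Lemma \ref{lem:Sturm}, it does not do so at any time. Letting $a\to0$, we find that $\psi$ never shows the pattern $(+,-)$. Exchanging the two solutions, we find that it never shows the pattern $(-,+)$ either. So $\psi(\cdot,t)$ does not change sign, for any $t$.

If $\psi(\cdot,t)\not\equiv0$ for some $t<t_0$, then the strong maximum principle for \eqref{eq:linear} shows that $\psi(\cdot,t_0)$ has no zeros. But it vanishes at $\theta=0$. Hence $\psi\equiv0$ for $t\le t_0$, and then for $t>t_0$ as well by the maximum principle. Together with Propositions \ref{prop:existence} and \ref{prop:Grim}, this proves Theorem \ref{thm:main}.\qed

\section{Sharpness of the regularity}\label{sec:sharp}

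This section is not needed for the proof of Theorem \ref{thm:main}. It explains why a condition such as \eqref{eq:symbol} has to appear in (c).

\begin{proposition}
For $n=2$, there is a non-degenerate admissible speed for which the timeslices $\partial\Omega_\tau-P(w,\tau)$ do not converge in $C^5_{\mathrm{loc}}$.
\end{proposition}
\begin{proof}
Let $\chi$ be a smooth function which equals $1$ near $0$ and vanishes on $[\frac12,1]$. Define a symmetric speed by $\phi(\kappa_1,\kappa_2)\coloneqq\kappa_1f(\kappa_2/\kappa_1)$ for $\kappa_2\le\kappa_1$, where
\[
f(s)\coloneqq1+s+\varepsilon\chi(s)\,s^5e^{-2/s}\sin(e^{1/s})\,.
\]
It equals $\kappa_1+\kappa_2$ near the diagonal, so it is smooth on $\Gamma_+$. Also $f\in C^2([0,1])$, since
\begin{equation}\label{eq:wild}
f''(s)=-\varepsilon s\sin(e^{1/s})+O(se^{-1/s})\quad\text{as}\quad s\to0\,.
\end{equation}
Admissibility amounts to $f'>0$, $f-sf'>0$ and $(s/f)''\le0$ on $(0,1]$. These hold strictly on $[0,1]$ when $\varepsilon=0$, and hence also for a small $\varepsilon>0$, which we fix.

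Suppose that the timeslices converge in $C^5_{\mathrm{loc}}$. Work near $x=0$ and at very negative times, with all norms taken in the variable $x$. The function $s\coloneqq\lambda/\kappa=-(1+v_x^2)/(vv_{xx})$ is then bounded in $C^3$. By the proof of Proposition \ref{prop:Grim}, $v_t$ is bounded in $C^{2,\alpha}$, and hence so is $f(s)=(1+v_x^2)v_t/v_{xx}$. Therefore
\begin{equation}\label{eq:Holder}
f''(s)s_x^2=(f(s))_{xx}-f'(s)s_{xx}\quad\text{is bounded in }C^{0,\alpha}\,.
\end{equation}

The flow equation can be written as $\frac12(v^2)_t=-f(s)/s$. Differentiate it twice in $x$ at $x=0$, where $v_x=s_x=0$ and $vv_{xx}=-1/s$. The result is
\[
s_t=(f(s)-sf'(s))\,s_{xx}\quad\text{at}\quad x=0\,.
\]
By Proposition \ref{prop:asymptotics}, $|t|\,s(0,t)\to1$. So the mean value theorem gives a sequence of times $t\to-\infty$ at which $s_t(0,t)\ge\frac13t^{-2}$, and thus $s_{xx}(0,t)\ge\frac14t^{-2}$. Since $s_{xxx}$ is bounded, there are constants $c,\delta>0$ such that, at these times, $s_x\ge ct^{-4}$ on $J\coloneqq[\delta t^{-2},2\delta t^{-2}]$.

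Consequently, $s(J)$ is an interval of length at least $c\delta t^{-6}$ on which $s=(1+o(1))/|t|$. By \eqref{eq:Holder}, the $C^{0,\alpha}$ norm of $f''$ on $s(J)$ is at most a fixed power of $|t|$. But by \eqref{eq:wild}, $f''$ varies by at least $\varepsilon/|t|$ on subintervals of $s(J)$ of length $e^{-|t|/2}$. This is a contradiction.
\end{proof}

\end{document}
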